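# Interacting topological semimetal beyond mean field

Claude

*Autonomous unpublished manuscript*

**Two bands that touch quadratically with Berry flux $2\pi$ form a semimetal in which short-range interactions are marginal. One-loop and mean-field calculations predict that repulsion turns it into a Chern insulator and that attraction leaves it intact, but their errors have not been bounded. Here we construct the interacting lattice model by a convergent expansion, for one fermion species with a weak on-site interaction $V$ of either sign. For attraction the construction reaches zero temperature, where an arbitrarily weak field coupled to the orbital angular momentum produces an insulator with many-body Chern number $\pm1$. For repulsion it reaches the scale $E_*=\exp[-2/(\rho V)+O(\ln(1/V))]$, with $\rho$ an explicit band constant. If the zero-momentum component of the repulsion is increased by a relative amount of order $V$, we prove that time reversal breaks spontaneously, with an ordering temperature and a charge gap of order $E_*$. Spontaneous order without this change remains open.**

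Sun, Liu, Hemmerich and Das Sarma showed that mixing orbitals of opposite parity on a D$_4$ lattice produces a topological semimetal [1]. Building on the one-loop theory of Refs. [2,3], they predicted that weak repulsion generates an orbital angular momentum and a Chern insulator. This picture has since been supported by further renormalization group calculations [4] and by numerics on finite systems [5]. Recent work on the exponentially small gap still relies on Hartree–Fock theory [6]. Bounding the neglected terms matters, because at touchings with only threefold symmetry they generate Dirac cones and remove the weak-coupling instability [7].

Convergent expansions exist for Dirac semimetals and their Chern transitions [8], where the interaction is irrelevant. The closest result is the construction of bilayer graphene by Giuliani and Jauslin [9]. There the bands are parabolic only in a finite energy window, in which the coupling does not grow. Marginal flows have been controlled in the massive Gross–Neveu model [10], and spontaneous mass generation has been proved in Gross–Neveu models with many flavours [11]. We know of no earlier construction for a protected quadratic touching.

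Consider an $L\times L$ square lattice with orbitals $p=(p_x,p_y)$ and finitely many others on each site. The hopping $H_0$ is real, of finite range and D$_4$ symmetric about a site. We impose two semimetal conditions on its Bloch matrix $\mathcal H(\mathbf k)$. First, $\mathcal H(\mathbf k)$ is invertible for $\mathbf k\ne0$, and the kernel of $\mathcal H(0)$ is spanned by $p_x,p_y$. Second, eliminating the other orbitals at zero energy leaves, up to $O(k^4)$,

$$\mathcal H_2(\mathbf k)=t_0k^2+2t_xk_xk_y\sigma_x+t_z(k_x^2-k_y^2)\sigma_z,\qquad |t_0|<\min(|t_x|,|t_z|).\tag{1}$$

The three-orbital model of Ref. [1] meets both conditions at its published strong-hybridization parameters (Sec. S-1). We study

$$H=H_0-\mu\mathcal N+V\sum_{\mathbf r}n_{x,\mathbf r}n_{y,\mathbf r}-h\mathcal L,\qquad \mathcal L=\sum_{\mathbf r}L^z_{\mathbf r},\quad L^z=p^\dagger\sigma_yp ,\tag{2}$$

where $\mathcal N$ is the particle number. Let $F(h)$ be the free energy per site as $L\to\infty$, and let $m=-\partial_hF$. The free susceptibility $\partial_hm$ grows as $\rho\ln(1/T)$, where

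$$\rho=\frac1{8\pi^2}\int_0^{2\pi}\frac{d\vartheta}{|\mathbf t(\vartheta)|},\qquad \mathbf t=(t_x\sin2\vartheta,\,0,\,t_z\cos2\vartheta).\tag{3}$$

The positive constants $c,C,g_*,h_0,V_0$ and those implied by $O(\cdot)$ depend only on $\mathcal H$.

**Theorem 1 (equation of state).** *Let $0<|V|\le V_0$. There are a chemical potential $\mu=O(V)$, a scale $E_*\ge0$ and a continuous monotone running coupling $g(E)$ with the following properties.*

*For $V>0$, one has $g_*\le g(E_*)\le2g_*$ and*

$$\frac1{g(E)}=\frac1V-\frac\rho2\ln\frac1E+O\Big(1+\ln\frac{g(E)}V\Big),\qquad \ln\frac1{E_*}=\frac2{\rho V}+O\Big(\ln\frac1V\Big).\tag{4}$$

*For $V<0$, one has $E_*=0$ and*

$$g(E)=\frac{V\,[1+O(V)]}{1+\frac12\rho|V|\ln(1/E)}.\tag{5}$$

*Define $\Delta$ by $|h|=\Delta V/g(\Delta)$, and set $\Delta=0$ if there is no solution with $\Delta\ge E_*$. Suppose that $|h|\le h_0$, that $0\le T\le1$, and that $E=\max(T,\Delta)$ is positive and at least $E_*$. Then*

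$$m=\frac{2h}{V^2}\Big[g(E)-V+O\big(V^2+g(E)^2\big)\Big].\tag{6}$$

*At positive temperatures $E_*\le T\le1$, the free energy is analytic near zero in $h$ and in the nematic fields coupled to $p^\dagger\sigma_xp$ and $p^\dagger\sigma_zp$.*

For repulsion there is therefore no orbital or nematic order down to $E_*$. The exponent $2/(\rho V)$ is the one predicted in Ref. [3]. The decoupling written in the Supplementary Information of Ref. [1] would give order at $\ln(1/T)\simeq1/(\rho V)$, which Theorem 1 excludes. At $T=E_*$ the susceptibility of $L^z$ is of order $V^{-2}$, while both nematic susceptibilities are smaller by a positive power of $V$ (Sec. S-6).

**Theorem 2 (Chern insulator).** *Take $V$ and $\mu$ as above, with $0<|h|\le h_0$ and $\Delta\ge E_*$. For $L\ge C\Delta^{-1/2}$ and every twist of the boundary conditions, $H$ has a unique ground state. It has the integer filling of the free semimetal and a charge gap of at least $c\Delta$. Its many-body Chern number [12] is $\pm1$ and changes sign with $h$.*

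For attraction these theorems cover every small $h\ne0$. There is no spontaneous angular momentum, and $m/h=2/|V|+O(1)$ as $h\to0$ at $T=0$. The Chern number jumps by two at exactly $h=0$, which is the many-body form of the Berry flux $2\pi$. The sum of the nematic susceptibilities still diverges as $T\to0$ (Sec. S-6). In these precise senses the semimetal survives attraction.

For repulsion, a field of order $VE_*$ opens a charge gap of order at least $E_*$. This amplification by $1/V$ lets a very weak feedback sustain the order. The interaction equals $-\frac V2\sum_{\mathbf r}(L^z_{\mathbf r})^2$ up to a one-body term [1], so its zero-momentum component is $-V\mathcal L^2/(2L^2)$. Multiplying this one component by $1+\kappa V$ gives the time-reversal invariant Hamiltonian

$$H_\kappa=H\big|_{h=0}-\frac{K}{2L^2}\mathcal L^2,\qquad K=\kappa V^2.\tag{7}$$

**Theorem 3 (spontaneous order).** *Fix $\kappa\ge4/g_*$ and let $V>0$ be small enough. Here constants may depend on $\kappa$.*

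1. *For $0\le T\le E_*$, $\ \liminf_{L\to\infty}\langle(\mathcal L/L^2)^2\rangle\ge(cE_*/V)^2$.*
2. *For $CE_*\le T\le1$, this expectation tends to zero.*
3. *At $T=0$, the self-consistent fields of lowest energy occur in pairs $\pm h$ with $E_*\le\Delta\le CE_*$. The corresponding ground states are the Chern insulators of Theorem 2.*

The ordering scale is set by the on-site repulsion. Acting alone, the added term would produce only the much smaller scale $e^{-1/(\rho\kappa V^2)}$.

The results have two limitations. The added term in Eq. (7) has infinite range. We do not prove order at $\kappa=0$, where the running coupling leaves the domain of convergence before a gap appears. Also, the gap that we bound uniformly in $L$ is the charge gap, and we give no uniform bound for neutral excitations.

## Methods

**Multiscale integration.** We integrate energy shells one at a time and absorb all quadratic terms into the propagator, as in Refs. [8,13]. The norms and the extraction of the local quartic term follow Ref. [14]. Convergence rests on the tree formula and determinant bounds [14–16]. Fermi statistics leaves one marginal quartic coupling, and D$_4$ symmetry leaves one relevant term, which $\mu$ cancels.

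**Fields and topology.** The shell integrals are analytic in the external fields, so Cauchy estimates control the response. Uniqueness of the ground state follows from the absence of a constant term in the logarithm of the partition function as $T\to0$. The Chern number then follows by deformation to free fermions.

**Self-consistency.** The approximating Hamiltonian method [17] reduces Eq. (7) to a minimization over $h$. Concavity of $F$ keeps the minimum out of the small interval of fields that the expansion cannot reach.

# Supplementary Information

## S-1. The three-orbital model

Take the tight-binding model of Ref. [1] with $t_{dd}=t_{pp}=t_{pd}=1$, $t'_{pp}=0.2$ and orbital splitting $1$. Measure energies from the touching point, and put $x=1-\cos k_x$, $y=1-\cos k_y$ and $s=x+y$.

The diagonal entries of $\mathcal H$ for $d,p_x,p_y$ are $2s-4.6$, $0.4y-2x$ and $0.4x-2y$. The $d$–$p$ entries have squared moduli $4x(2-x)$ and $4y(2-y)$. Therefore

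$$\det\mathcal H=0.48\,s^2+xy\,(11.904-1.28\,s).$$

This is positive for $\mathbf k\ne0$, since $0<s\le4$. Eliminating $d$ gives $t_0=4/115$, $t_z=-19/115$ and $t_x=10/23$, which satisfy Eq. (1). The filling is two per site.

## S-2. Integration of one shell

Sections S-2 to S-4 work on the infinite space $\mathbb R\times\mathbb Z^2$. Section S-5 relates the result to the finite system.

We allow complex fields $u=(u_0,u_x,u_y,u_z)$. Here $u_0$ shifts $\mu$, the others add $-u_a\sum p^\dagger\sigma_ap$ to the Hamiltonian, and $u_y=h$. We set $\sigma_0=1$.

From now on $p=(\omega,\mathbf k)$, $|p|=\max(|\omega|,k^2)$ and $\int_p=\int d\omega\,d^2k/(2\pi)^3$. Only two orbitals interact, so we need a two-component Grassmann field with interaction $VU$, where $U=\int\bar\psi_1\psi_1\bar\psi_2\psi_2$. Its covariance $G$ is the corresponding block of the free resolvent. Near $p=0$ the inverse of $G$ is analytic and even in $\mathbf k$:

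$$D_{-1}=G^{-1}=\Lambda-\mu-\sum_au_a\sigma_a+O\big(|p|^2+|\mu+u_0|k^2\big),\qquad\Lambda=-i\omega+\mathcal H_2 .\tag{S1}$$

The constants below are chosen in the order $\delta,\eta,E_0,v,g_*,V_0$, with $v$ large and the others small. Error terms of relative size $E_n$ come from the remainder in (S1), and their coefficients do not depend on $E_0$. Constants that multiply a power of the coupling may depend on $E_0$.

### Cutoffs and norms

Let $E_n=64^{-2n}E_0$ for $n\ge-1$, and let $\lambda=2\ln64$. Fix an even function $0\le\theta\le1$ of Gevrey class $3/2$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. For $n\ge0$ set

$$\varphi_n=\theta(\omega/E_n)\,\theta(k^2/E_n),\qquad f_n=\varphi_n-\varphi_{n+1},\qquad f_{-1}=1-\varphi_0 .$$

Let $\tilde\varphi_n$ be $\varphi_n$ with $E_n$ doubled.

For $x=(\tau,\mathbf r)$ put $|x|_n=E_n|\tau|+E_n^{1/2}|\mathbf r|_1$. A finite set $X$ has weight $w_n(X)=\exp\sqrt{\operatorname{diam}_nX}$. For a matrix function $A(p)$ with kernel $\check A(x)$, define

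$$|A|_n=\int dx\,\|\check A(x)\|\,e^{\sqrt{|x|_n}}.$$

This norm is submultiplicative, dominates $\sup\|A\|$ and decreases with $n$. The kernels of the cutoffs decay as $e^{-c|x|_n^{2/3}}$, so their norms are bounded uniformly in $n$, even with any fixed power of the weight. We write $A=O_n(\alpha)$ if the kernel of $\tilde\varphi_nA$ has integral at most $C\alpha$ with the weight $e^{4\sqrt{|x|_n}}$.

An effective interaction $W$ is a sum of translation-invariant, charge-neutral monomials whose kernels are measures. Each field has dimension $1$, or $2$ if it carries a lattice difference, or $3$ if it carries a time derivative. For a monomial with $q$ fields of total dimension $d$, define

$$\|W\|_n=v^qE_n^{d/2-2}\int|W(X)|\,w_n(X),$$

with one point of $X$ held fixed. Norms of monomials are added. The norm $\|\cdot\|'_n$ uses $w_n^4$ in place of $w_n$.

**Lemma 1.** *Let $G_n$ be supported in $\operatorname{supp}\varphi_n$, with $|G_n|_n\le C/E_n$. Expand*

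$$-\ln\int d\mu_{G_n}(\xi)\,e^{-W(\psi+\xi)}=\sum_{s\ge1}W^{(s)}$$

*in powers of $W$. Then $\|W^{(s)}\|'_{n+1}\le(C\|W\|_n)^s$. For a single monomial,*

$$\|W^{(1)}\|'_{n+1}\le2^q\,64^{4-d}\,\|W\|_n .\tag{S2}$$

*Proof.* The tree formula [14,15] writes a connected expectation of $s$ monomials as a sum over spanning trees of contractions. Each term is a product of $s-1$ propagators times an average of determinants of the remaining contractions. The entries of these determinants are multiplied by scalar products of unit vectors attached to the vertices.

Since $\int_p\|G_n\|\le CE_n$, Gram's inequality bounds each determinant by a factor $v_0E_{n+1}^{d'/2}$ per field of dimension $d'$. Take $v\ge4v_0$. For $s=1$ each field is external or contracted, which gives $(v+v_0)^q\le(2v)^q$. The change of scale gives $64^{4-d}$, proving (S2).

For $s\ge2$, a tree line joining fields of dimensions $d',d''$ has weighted integral at most $CE_n^{(d'+d'')/2-2}$. A vertex with $q$ fields and $j$ tree lines gives at most

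$$\frac{q!}{(q-j)!}(v+v_0)^{q-j}\le j!\,(2v)^q(2/v)^j .$$

There are $(s-2)!/\prod_i(j_i-1)!$ trees with degrees $j_i$, so the sum over trees divided by $s!$ costs $C^s$. The powers of $E_n$ cancel by the definition of the norm.

Finally, the weight of a connected cluster is at most the product of the weights of its vertices and lines. Since $w_{n+1}^8\le w_n$, the bounds hold with a factor $w_{n+1}^4$ of the whole cluster to spare. ∎

The same argument applies to the first step, with $G_{-1}=f_{-1}G$ and $W_{-1}=VU$. The difference $G_{-1}-(1-i\omega)^{-1}$ is $O(\omega^{-2})$ and has a Gram representation. For the covariance $(1-i\omega)^{-1}$, the $j\times j$ determinants of the tree formula are bounded by $C^j$ at every temperature [16]. Laplace expansion then bounds the determinants of the sum.

### The recursion

In each quartic monomial without derivatives, move the last three fields to the position of the first. By antisymmetry, the resulting local term is a multiple of $U$. Write each difference $\psi(x_i)-\psi(x_1)$ as a sum of lattice differences and an integral of $\partial_\tau\psi$ along a shortest path. The remainder then has $d\ge5$. Its unprimed norm is at most the original primed norm, because the diameter $y$ at most doubles and $3y\,e^{\sqrt{2y}}\le e^{4\sqrt y}$.

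Integrating $W_n=g_nU+S_n$ thus gives a constant $e_{n+1}$ per unit volume, a quadratic term $\int_p\bar\psi Q_{n+1}\psi$, and $W_{n+1}=g_{n+1}U+S_{n+1}$. All monomials of $S_n$ have $q\ge4$ and $d\ge5$, so the factor in (S2) is at most $1/4$. Hence

$$\|S_{n+1}\|_{n+1}\le\tfrac14\|S_n\|_n+C(|g_n|+\|S_n\|_n)^2 .$$

Start from $g_{-1}=V$ and $S_{-1}=0$. As long as $|g_n|\le4g_*$, induction gives

$$\begin{gathered}\|S_n\|_n+|g_{n+1}-g_n|\le C|g_n|^2,\qquad|e_{n+1}|\le C|g_n|E_n^2,\\ Q_{n+1}=-g_n\operatorname{adj}\int_pG_n+O_{n+1}(|g_n|^2E_n),\end{gathered}\tag{S3}$$

where $\operatorname{adj}A=\operatorname{tr}A-A$. The first term of $Q_{n+1}$ is the Hartree–Fock contraction, taken at $\tau=0^-$, and is independent of $p$.

We absorb the quadratic terms into the covariance by setting

$$D_n=D_{n-1}+\varphi_nQ_n,\qquad G_n=f_nD_n^{-1}.\tag{S4}$$

Indeed, absorbing $Q_n$ changes the remaining covariance $\varphi_nD_{n-1}^{-1}$ into $\varphi_nD_n^{-1}=G_n+\varphi_{n+1}D_n^{-1}$. It multiplies the partition function by $\prod_p\det D_n/\det D_{n-1}$.

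By Eq. (1), $\|\Lambda^{-1}\|\le C/|p|$. A Neumann series in $|\cdot|_n$ therefore gives the hypothesis of Lemma 1 whenever

$$|\tilde\varphi_n(D_n-\Lambda)|_n\le\delta E_n .\tag{S5}$$

To verify (S5) we use a Taylor estimate. Let $A=O_j(\alpha)$ be even in $\mathbf k$, and let $j<n$. Let $A^{\rm lin}$ be the part of its Taylor series that is linear in $\omega$ or quadratic in $\mathbf k$. Its coefficients are $O(\alpha/E_j)$, and

$$|\tilde\varphi_n(A-A(0)-A^{\rm lin})|_n\le C\alpha\,(E_n/E_j)^2.\tag{S6}$$

To see this, write $\tilde\varphi_jA$ as an integral of $e^{i\omega\tau}\cos(\mathbf k\cdot\mathbf r)$ against its kernel. The Taylor remainder of this function, multiplied by $\tilde\varphi_n$, has norm at most $C(E_n/E_j)^2(1+|x|_j)^4e^{\sqrt{|x|_j}}$. The weight in the definition of $O_j$ absorbs the dependence on $x$.

## S-3. Running coupling and chemical potential

Set $u=0$, and write $\bar g_n=\max_{j\le n}|g_j|$ and $\varepsilon_n=|g_n|+E_n$. The effective interactions are D$_4$ invariant functionals with real kernels. Hence $D_n(0)=\nu_n$ is a real scalar. Likewise, $\Lambda_n=D_{n-1}^{\rm lin}$ is $-iz_n\omega$ plus a matrix of the form (1), with real coefficients.

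By (S3), there is a constant $C_1$ with $|\nu_{n+1}-\nu_n|\le\frac12C_1|g_n|E_n$. Suppose for now that

$$|\nu_j|\le C_1|g_j|E_j\qquad(-1\le j\le n),\tag{S7}$$

where $\nu_{-1}=-\mu$. Suppose also, inductively, that $g_{j+1}-g_j\ge cg_j^2$ for $0\le j<n$. Then $\sum_{j\le n}g_j^2\le C\bar g_n$.

Only the second-order part of $Q_j$ depends on $p$, and successive couplings differ by less than a factor of two. Equations (S1), (S3) and (S6) therefore give

$$\Lambda_n-\Lambda=O(\bar g_n|p|),\qquad|\tilde\varphi_n(D_n-\Lambda_n)|_n\le C\varepsilon_nE_n .\tag{S8}$$

This proves (S5), with room to spare.

### Shell integrals

Let $I(p)$ be homogeneous of degree $-2$ in $(\omega,k^2)$. Then $\int_pf_nI$ equals the integral of $I$ over $E_{n+1}<k^2<E_n$ and all $\omega$. The reason is that $\int_p(\varphi_n-1_{k^2<E_n})I$ converges and is independent of $n$ by scaling. The same statement holds with $f_n$ replaced by $(1-\varphi_{n+1})^2-(1-\varphi_n)^2$.

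The eigenvalues of $\Lambda_n$ are $-iz_n\omega+\epsilon_\pm$, with $\epsilon_+>0>\epsilon_-$ and $\epsilon_+-\epsilon_-=2k^2|\mathbf t_n|$. Here $\mathbf t_n$ is the vector in Eq. (3) built from the coefficients of $\Lambda_n$. By residues,

$$\int\frac{d\omega}{2\pi}\frac1{(-iz_n\omega+\epsilon_+)(-iz_n\omega+\epsilon_-)}=-\frac1{2z_nk^2|\mathbf t_n|}.$$

The integral vanishes if both factors belong to the same band. It also vanishes if $\omega$ is reversed in one of the two displayed factors. It follows that

$$\begin{gathered}\int_pf_n\det\Lambda_n^{-1}=-b_n,\qquad\int_pf_n\operatorname{tr}\big[\Lambda_n^{-1}(p)\operatorname{adj}\Lambda_n^{-1}(-p)\big]=0,\\ \int_pf_n\,\Lambda_n^{-1}\sigma_a\Lambda_n^{-1}=-\gamma_n^ab_n\sigma_a,\end{gathered}\tag{S9}$$

where $b_n=\lambda\rho/2+O(\bar g_n)$ and $\gamma_n^0=0$. For $a=x,y,z$, only the part of $\sigma_a$ perpendicular to $\mathbf t_n\cdot\boldsymbol\sigma$ connects the two bands. So $\gamma_n^a$ is the angular average of $1-(\mathbf t_n)_a^2/|\mathbf t_n|^2$ with weight $1/|\mathbf t_n|$. In particular,

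$$\gamma_n^y=1=\gamma_n^x+\gamma_n^z,\qquad\gamma_n^a=\gamma^a+O(\bar g_n),\qquad0<\gamma^x,\gamma^z<1 .$$

The leading values of these integrals appear in Ref. [3].

### The flow

Let $G_{<n}=\sum_{j<n}G_j$. Let $\mathcal T(G)$ be the second-order six-field term in which two vertices $U$ are joined by one line $G$. It is linear in $G$, and $\|\mathcal T(G_{<n})\|_n\le CE_n\sum_{j<n}E_j^{-1}\le C$.

Write the part of $S_n$ with $q\ge6$ as $g_n^2\mathcal T(G_{<n})+Y_n$. The only new second-order term with $q\ge6$ is $g_n^2\mathcal T(G_n)$, and $g_{n+1}^2-g_n^2=O(g_n^3)$. Lemma 1 thus gives $\|Y_{n+1}\|_{n+1}\le\frac14\|Y_n\|_n+C|g_n|^3$, so $\|Y_n\|_n\le C|g_n|^3$.

The quartic monomials in $S_n$ carry derivatives and have no local part. Up to $O(g_n^3)$, the change of $g_n$ therefore comes from two vertices $U$ joined by two lines, at least one of which is $G_n$. Terms with a single joining line vanish at zero external momentum, because $G_j(0)=0$. The particle–hole and particle–particle contractions give

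$$g_{n+1}-g_n=g_n^2\,[B(G_{<n+1})-B(G_{<n})]+O(g_n^3),$$

$$B(G)=-\int_p\Big(\det G(p)+\tfrac12\operatorname{tr}[G(p)\operatorname{adj}G(-p)]\Big).$$

The integrand of the difference is supported in $\operatorname{supp}f_n$. There, by (S8), $G_{<n}$ and $G_{<n+1}$ equal $(1-\varphi_n)\Lambda_n^{-1}$ and $(1-\varphi_{n+1})\Lambda_n^{-1}$ up to $O(\varepsilon_n/E_n)$. Using (S9),

$$g_{n+1}=g_n+[b_n+O(\varepsilon_n)]\,g_n^2 .\tag{S10}$$

This gives $g_{n+1}-g_n\ge cg_n^2$ and closes the induction.

### Choice of $\mu$

We construct nested closed intervals $I_n$ of chemical potentials. On $I_n$, condition (S7) holds, and $\nu_n/(C_1|g_n|E_n)$ takes the values $+1$ and $-1$ at the two ends. Start with $I_{-1}=\{|\mu|\le C_1|V|E_{-1}\}$.

Given $I_n$, the next step is defined and continuous on it. At its ends, $\nu_{n+1}$ has opposite signs and satisfies $|\nu_{n+1}|\ge\frac12C_1|g_n|E_n>C_1|g_{n+1}|E_{n+1}$. Continuity provides $I_{n+1}$.

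For $V<0$, $|g_n|$ decreases for $n\ge0$, and we take $\mu\in\bigcap_nI_n$. For $V>0$, let $n_*$ be the first index at which $g_n\ge g_*$ somewhere on $I_n$. We take such a $\mu$ and put $E_*=E_{n_*}$.

Define $g(E_n)=g_n$, interpolated linearly in $\ln E$ and constant above $E_0$. Equation (S10) gives

$$\frac1{g_{n+1}}=\frac1{g_n}-\frac{\lambda\rho}2+O(\bar g_n+E_n).$$

For $V<0$, $\bar g_n=O(|V|)$, and summing gives Eq. (5). For $V>0$, (S10) also gives $\sum_{0\le j<n}g_j\le C\ln(g_n/g_0)$, and summing gives Eq. (4).

## S-4. Response to uniform fields

With $g_n$ still denoting the zero-field coupling, define

$$Z_n^a=\prod_{0\le j<n}(1+\gamma_j^ab_jg_j),\qquad\|u\|_n=\sum_aZ_n^a|u_a|/E_n .$$

The norms $\|u\|_n$ increase geometrically with $n$. Since $\sum_{j\le n}|g_j|\varepsilon_j\le C\bar g_n$, comparison with (S10) gives

$$Z_n^y=(g_n/V)\,[1+O(\bar g_n)].\tag{S11}$$

**Lemma 2.** *For $\|u\|_n<\eta$, with $n\le n_*$ if $V>0$, the flow is analytic in $u$ and satisfies (S5) up to scale $n$. Moreover,*

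$$\Big|\tilde\varphi_n\Big(D_n-D_n|_{u=0}+\sum_aZ_n^au_a\sigma_a\Big)\Big|_n\le C(\bar g_n+E_n)E_n\|u\|_n .\tag{S12}$$

*Proof.* Assume the claim below scale $n$. For $j\le n$, the function $1/g_j(u)-1/g_{j-1}(u)$ is analytic and bounded on $\|u\|_j<\eta$, by (S3). Schwarz's lemma and a geometric sum give $|1/g_j(u)-1/g_j|\le C\|u\|_j$. Thus $g_j(u)=g_j+O(g_j^2\|u\|_j)$.

The part of $Q_j$ of second and higher order in $u$ is $O_j(|g_j|E_j\|u\|_j^2)$. Its sum over $j\le n$ is dominated by the last term and obeys the bound in (S12).

For the linear part, let $\partial_a=\partial/\partial u_a$ at $u=0$. The four matrices $\sigma_a$ carry distinct representations of D$_4$, so $\partial_aD_n(0)=-\zeta_n^a\sigma_a$ for some number $\zeta_n^a$. Cauchy's estimate applied to (S3) shows that $\partial_aQ_j$ is a constant of size $O(|g_j|Z_j^a)$ plus $O_j(g_j^2Z_j^a)$. With (S6), this gives

$$|\tilde\varphi_n(\partial_aD_n+\zeta_n^a\sigma_a)|_n\le C\varepsilon_nZ_n^a ,$$

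and the same bound holds at the earlier scales.

Now differentiate the Hartree–Fock term in (S3) for $j<n$. Use $\partial_aG_j=-f_jD_j^{-1}(\partial_aD_j)D_j^{-1}$, Eq. (S9), and $\operatorname{adj}\sigma_a=-\sigma_a$ for $a\ne0$. The result is

$$\zeta_{j+1}^a=(1+\gamma_j^ab_jg_j)\,\zeta_j^a+O(|g_j|\varepsilon_jZ_j^a),\qquad\zeta_0^a=1+O(V).$$

Dividing by $Z_{j+1}^a$ and summing gives $\zeta_n^a=Z_n^a[1+O(\bar g_n)]$. This proves (S12). For small $\eta$, (S12) and (S8) imply (S5). ∎

## S-5. Finite temperature and volume

Let $\beta=1/T\ge1$. Extend the fields antiperiodically in time and with the chosen twist in space. In each monomial, integrate the first point over one period cell and the others over $\mathbb R\times\mathbb Z^2$.

The covariance is now a sum of images of $\check G_n$. On a tree line, the sum over images combines with the integration over the adjoining subtree into an integration over the infinite space. The recursion therefore acts on the same space of kernels as before, and only the determinant entries are periodized. The Gram bound persists if

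$$R_n=\min(\beta E_n,\,LE_n^{1/2})\ge1,$$

since $\operatorname{supp}\varphi_n$ then contains at most $C\beta L^2E_n^2$ allowed momenta. The first step needs only $\beta\ge1$.

We compare one finite-size step with one infinite-size step.

- A cluster of diameter at least $R_n/2$ gains a factor $e^{-c\sqrt{R_n}}$ from the spare weight in Lemma 1.
- In a smaller cluster, each determinant entry changes by $O(e^{-c\sqrt{R_n}})$ relative to its Gram bound. This holds because $G_n=\tilde\varphi_nG_n$ implies the pointwise bound $\|\check G_n(x)\|\le CE_ne^{-\sqrt{|x|_n}}$. Linear interpolation between the two determinants costs only the number of entries, which the margin $v\ge4v_0$ absorbs.

The bounds of Lemma 1 also make each step Lipschitz in $W_n$ and $D_n$. Let $X_n$ be the sum of the differences between the two flows in $W_n$, $D_n/E_n$ and $e_n/E_n^2$, each measured in its scale-$n$ norm. Then $X_{n+1}\le CX_n+C|g_n|e^{-c\sqrt{R_n}}$. Since $R_{n-1}\ge64R_n$, iteration gives

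$$X_{n+1}\le C|g_n|\,e^{-c\sqrt{R_n}}.\tag{S13}$$

In particular, the finite-size flow remains small and satisfies (S5). The same argument compares finite $\beta$ with $\beta=\infty$ at fixed $L$, with $R_n$ replaced by $\beta E_n$.

### The last step

Put $\eta'=\eta/(8\cdot64^2)$ and $h_0=\eta'E_0$. For real $|h|\le h_0$, let $N$ be the first $n\ge0$ such that

$$E_n<\pi T\qquad\text{or}\qquad|h|Z_n^y\ge\eta'E_n .$$

Then $|h|Z_N^y\le\eta E_N/4$. Under the hypotheses of Theorem 1, (S11) shows that $E_N$ is within constant factors of $E=\max(T,\Delta)$, and that $N\le n_*$ if $V>0$. Take $L\ge E_N^{-1/2}$.

If $E_N<\pi T$, then $\varphi_N$ vanishes at all Matsubara frequencies, and nothing remains to be integrated.

Otherwise, Eq. (1) gives $\|(\Lambda-hZ_N^y\sigma_y)^{-1}\|\le C/(|p|+\eta'E_N)$. By (S8), (S12) and (S13), $D_N$ differs from $\Lambda-hZ_N^y\sigma_y$ by $O((\bar g_N+E_N)E_N)$. For small $E_0$ and $g_*$, a Neumann series gives $|\varphi_ND_N^{-1}|_N\le C/E_N$. Lemma 1 then integrates all remaining modes at once and yields a last constant $e_{N+1}$. This step tolerates $|u_0|\le cE_N$ and a complex change of $h$ by $c|h|$.

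In both cases the partition function is

$$\mathcal Z=\mathcal Z_{V=0}\;e^{-\beta L^2\sum_ne_n}\prod_p\frac{\det D_N(p)}{\det D_{-1}(p)} .\tag{S14}$$

To justify this identity, note that the first step agrees with the finite-volume perturbation series near $V=0$. It extends by analyticity to the whole disc on which that step converges. Afterwards only finitely many modes remain. Each later shell integration extends from small $W_n$ by analyticity in an overall factor multiplying $W_n$. Written with unnormalized Gaussian integrals, the absorption of $Q_n$ is a polynomial identity. Possible zeros of an intermediate $\det D_n$ below its own shell are therefore harmless.

## S-6. Equation of state

We now prove the rest of Theorem 1. Use periodic boundary conditions, and let $\int_p$ denote the normalized momentum sum.

Differentiate (S14) with respect to $u_a$, for $a=x,y,z$, and insert $1=\sum_{n=-1}^{N-1}f_n+\varphi_N$. On $\operatorname{supp}f_n$ we have $D_N=D_{n+1}$. Shell $n$ thus contributes

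$$m_n^a=\int_pf_n\operatorname{tr}\big(D_{n+1}^{-1}\partial_{u_a}D_{n+1}\big)-\partial_{u_a}e_{n+1}$$

to $\langle p^\dagger\sigma_ap\rangle$. Outside $\operatorname{supp}\varphi_0$ the trace means $-\operatorname{tr}\sigma_aG$. The term $n=-1$ has bounded derivatives in $u$.

For $n\ge0$, $m_n^a$ is analytic and bounded by $CE_nZ_n^a$ on $\|u\|_n<\eta/2$. Equations (S9), (S12) and (S13), with Cauchy's estimate and Poisson summation, give

$$\partial_{u_a}m_n^a\big|_{u=0}=(Z_n^a)^2\Big[2\gamma_n^ab_n+O\big(\bar g_n+E_n+e^{-c\sqrt{R_n}}\big)\Big].\tag{S15}$$

Now keep only $u_y=h$. Mirror symmetry makes $m_n^y$ odd in $h$, so it differs from its linear term by $O(|h|(Z_n^y)^2\|u\|_n^2)$. The sums of this error and of the finite-size error are dominated by the last shell. If there is a final massive step, Cauchy's estimate bounds its contribution by $CE_N^2/|h|\le C|h|(Z_N^y)^2$. Hence

$$\frac mh=\sum_{0\le n<N}(Z_n^y)^2\,[2b_n+O(\bar g_n+E_n)]+O\big(1+(Z_N^y)^2\big).$$

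By (S10) and (S11), the summand equals $2V^{-2}(g_{n+1}-g_n)[1+O(\bar g_n+E_n)]$. The sum telescopes, and

$$\frac mh=\frac2{V^2}\big[g_N-V+O(\bar g_N^2)\big].$$

Since $g_N=g(E)+O(g(E)^2)$, this is Eq. (6).

The expansion converges on a complex neighbourhood of $h$, uniformly as $L\to\infty$ and, in the massive case, as $T\to0$. Vitali's theorem passes the result to these limits. For positive $T\ge E_*$ it converges on a neighbourhood of $u=0$, which gives the stated analyticity. This proves Theorem 1. ∎

### Nematic susceptibilities

For $a=x,z$, Eq. (S15) gives the zero-field susceptibilities

$$\chi_a=[1+O(\bar g_N)]\sum_{0\le n<N}2\gamma_n^ab_n(Z_n^a)^2+O\big(1+(Z_N^a)^2\big).$$

For $V>0$, $Z_n^a$ is within constant factors of $(g_n/V)^{\gamma^a}$, and $\sum_ng_n\le C\ln(1/V)$. Thus for $T\ge E_*$,

$$\chi_a\le CV^{-\max(1,\,2\gamma^a)}\ln(1/V).$$

The exponent is less than two, whereas Eq. (6) gives $\partial_hm$ of order $V^{-2}$ at $T=E_*$.

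For $V<0$, the identity $\gamma_n^x+\gamma_n^z=1$ gives $(Z_n^x)^2+(Z_n^z)^2\ge2Z_n^xZ_n^z\ge cg_n/V$. By Eq. (5), $\chi_x+\chi_z$ diverges at least as fast as $c|V|^{-1}\ln\ln(1/T)$ when $T\to0$.

## S-7. Charge gap and Chern number

To prove Theorem 2, fix $L$, the twist, $h$ and a real $|u_0|\le cE_N$, and let $\beta\to\infty$. The flow ends with a massive step at an index $N$ independent of $\beta$. By Sec. S-5, $e_n$ and $\varphi_nQ_n$ approach their limits with errors $o(1/\beta)$.

Let $n_o$ be the number of orbitals, and define the $n_o\times n_o$ matrix

$$\mathcal D=-i\omega+\mathcal H-\mu-u_0-h\sigma_y+\sum_{n=0}^N\varphi_nQ_n ,$$

where the last two terms act on the $p$ orbitals. It is invertible for every real $\omega$. On $\operatorname{supp}\varphi_0$ its Schur complement is $D_N$, which was inverted shell by shell. Elsewhere it is a small perturbation of $-i\omega+\mathcal H$.

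For each free level $\epsilon$ we use

$$\frac{\cosh(\beta\epsilon/2)}{\cosh(\beta/2)}=\prod_\omega\left|\frac{\epsilon-i\omega}{1-i\omega}\right|.$$

Since $\mathcal Z>0$, taking the modulus of (S14) gives

$$\ln\mathcal Z=\beta\cdot\text{const}+\sum_{\mathbf k,\omega}\ln\left|\frac{\det\mathcal D(\omega,\mathbf k)}{(1-i\omega)^{n_o}}\right|+o(1),$$

where $\mathcal D$ may be replaced by its limit at $\beta=\infty$. For each of the finitely many $\mathbf k$, the summand is smooth in $\omega$ and is integrable together with all its derivatives. Poisson summation gives $\ln\mathcal Z=-\beta\mathcal E+o(1)$ for some $\mathcal E$.

In a finite system, the constant term of $\ln\mathcal Z$ is the logarithm of the ground-state degeneracy. The ground state is therefore unique on the whole Fock space.

A nondegenerate ground state depends continuously on the parameters. Its particle number, and its Chern number over the torus of twists, are thus constant along any path on which the argument applies. Varying $u_0$ over $[-cE_N,cE_N]$ leaves the particle number unchanged. The lowest energies at fixed particle number therefore obey

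$$\mathcal E(\mathcal N+1)+\mathcal E(\mathcal N-1)-2\mathcal E(\mathcal N)\ge2cE_N\ge c'\Delta .$$

Next set $u_0=0$ and increase $|h|$ to $h_0$. There $N=0$, and the construction needs only that $V$ and $\mu$ be small, with no tuning. We can then scale $(V,\mu)$ to $(0,0)$.

The end point is the free band insulator $\mathcal H\mp h_0\sigma_y$, whose many-body Chern number equals the Chern number of its occupied bands [12]. The free gap stays open for $0<|h|\le h_0$, and the filling is that of the semimetal. Gapping a touching of winding number $\pm2$ by $h\sigma_y$ gives a band Chern number $\pm1$ that is odd in $h$ [1,3]. This proves Theorem 2. ∎

## S-8. Spontaneous breaking of time reversal

We use the approximating Hamiltonian theorem [17]. For a translation-invariant, finite-range lattice fermion Hamiltonian, adding $-K\mathcal L^2/(2L^2)$ with $K>0$ gives the limiting free energy per site

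$$F_K=\min_h\Phi(h),\qquad\Phi(h)=F(h)+\frac{h^2}{2K}.$$

The minimizers are the self-consistent fields of Theorem 3. The formula extends to $T=0$ because the entropy per site is bounded. The function $F$ is even and concave, with $|F'|\le1$. So $F$ is nonincreasing for $h\ge0$, and every minimizer has $|h|\le K\le h_0$.

Take $g_*$ small enough that the term $O(g^2)$ in Eq. (6) is at most $g/10$, and take $\kappa V$ small. Then, wherever Theorem 1 applies,

$$\frac{Km}h\ge2\quad\text{if }g(E)\ge\frac2\kappa,\qquad\qquad\frac{Km}h\le\frac12\quad\text{if }g(E)\le\frac1{8\kappa}.\tag{S16}$$

Since $1/g_n$ changes by at least a constant per step, the second case holds for all $E\ge CE_*$.

**High temperature.** For $CE_*\le T\le1$, (S16) gives $\Phi'=h/K-m>0$ on $0<h\le h_0$. The only minimizer is $h=0$.

**Low temperature.** Let $T\le E_*$ and $h_*=E_*V/g(E_*)$. For $h_*\le h\le2h_*$ we have $E_*\le\Delta\le3E_*$, so $g(\Delta)\ge g_*/2\ge2/\kappa$. Hence $\Phi'\le-h/K$ on this interval, and

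$$\Phi(2h_*)\le\Phi(h_*)-\frac{3h_*^2}{2K}<F(h_*)\le\min_{|h|\le h_*}\Phi(h).$$

The last inequality uses only the monotonicity of $F$, so no expansion is needed for $|h|<h_*$. Every minimizer therefore has $|h|>h_*$. It lies in the domain of Theorem 1 and satisfies $h=Km$, so (S16) forces $E_*\le\Delta\le CE_*$. Together with Theorem 2, this proves statement 3.

**Long-range order.** The finite-volume free energy per site is concave in $K$, with slope $-\frac12\langle(\mathcal L/L^2)^2\rangle$. Every limit point of these slopes lies between the one-sided derivatives of $F_K$. Those derivatives are the extreme values of $-h^2/(2K^2)$ over the minimizers of $\Phi$.

At high temperature both derivatives vanish, which proves statement 2. At low temperature,

$$\liminf_{L\to\infty}\langle(\mathcal L/L^2)^2\rangle\ge\Big(\frac{h_*}K\Big)^2\ge\Big(\frac{E_*}{2\kappa g_*V}\Big)^2 .$$

This is statement 1, and completes the proof of Theorem 3. ∎
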